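# Stochastic gradient Langevin dynamics with dependent data is first-order accurate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau, Moulines, Rásonyi, Sabanis and Zhang proved that stochastic gradient Langevin dynamics with step size $\lambda$, a non-convex dissipative potential and dependent data has $W_1$-bias $O(\sqrt\lambda)$. Under their assumptions we prove that the bias is $O(\lambda)$ in every $W_p$, $p<\infty$, and in total variation, and $O(\lambda^2)$ in relative entropy. These orders are optimal. The gradients need only be Lipschitz, and no warm start is required.

## 1. Results

Let $\pi(dy)\propto e^{-\beta U(y)}dy$ on $\mathbb R^d$. Let $\mu_n$ be the law of $\theta_n$, where

$$\theta_{n+1}=\theta_n-\lambda H(\theta_n,X_n)+\sqrt{2\lambda/\beta}\,\xi_{n+1}.\tag{1}$$

The $\xi_n$ are independent standard Gaussian vectors, and the data $(X_n)$ are adapted to a filtration $(\mathcal G_n)$. The objects $\theta_0$, $\mathcal G_\infty$ and $(\xi_n)$ are independent. We use the following conditions.

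- **(L)** $|H(y,x)-H(y',x')|\le K_1|y-y'|+K_2|x-x'|$, and $\mathbb EH(y,X_n)=\nabla U(y)$ for $n\ge1$.
- **(D)** $H(y,x)\cdot y\ge a|y|^2-b$ for some $a,b>0$.
- **(M)** There are $\sigma$-fields $\mathcal G_j^+$ independent of $\mathcal G_j$ such that, for all $r<\infty$,
$$\sup_n\|X_n\|_r+\sum_{k\ge1}\sup_j\big\|X_{j+k}-\mathbb E[X_{j+k}\mid\mathcal G_j^+]\big\|_r<\infty .$$

These follow from H2–H4 of Chau et al. [5]. Condition (M) is ordinary $L$-mixing, which is the time-zero part of their conditional $L$-mixing assumption. Put $\lambda_{\max}=\min\{a/(2K_1^2),1/a\}$.

### Previous results

The main theorem of [5] states that, if $\theta_0$ has all moments and $\lambda\le\lambda_{\max}$, then

$$W_1(\mu_n,\pi)\le Ce^{-c\lambda n}\,\mathbb E[1+|\theta_0|^4]+C\sqrt\lambda .$$

To my knowledge, $1/2$ is still the best published order for such data streams, even for strongly convex $U$ [3]. Zheng and Lamperski [19] obtain it, up to a logarithm, under polyhedral constraints. Rásonyi and Tikosi [14] prove that $\mu_n$ has a total variation limit for stationary data. The authors of [5] believed the order $1/2$ to be optimal because of [3, Example 3.4]. That example, however, concerns a synchronous coupling and not the distance between the laws.

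For **independent** data or exact gradients, first order is known under additional smoothness or convexity.

- Mou, Flammarion, Wainwright and Bartlett [10] obtain relative entropy $O(\lambda^2)$ for exact gradients with a Lipschitz Hessian.
- Li and Wang [8] obtain it for independent stochastic gradients, assuming Lipschitz Jacobians, bounded gradient errors and a warm start.
- Pedrotti and Whalley [12] (exact gradients) and Paulin and Whalley [11] (independent noise) obtain $W_2$-bias $O(\lambda)$ with Lipschitz gradients, for strongly convex $U$.
- Zhou and Chen [20] obtain stationary $W_1$- and $W_2$-bias $O(\lambda)$ for a tamed non-convex scheme with independent data and a $C^2$ mean drift.

### New results

**Theorem 1.** *Assume (L), (D), (M), and let $1\le p<\infty$. There are $C,c>0$, independent of $\lambda$, $n$ and $\theta_0$, such that for all $0<\lambda\le\lambda_{\max}$,*

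$$W_p(\mu_n,\pi)^p\le Ce^{-c\lambda n}\,\mathbb E[1+|\theta_0|^{p+1}]+C\lambda^p\qquad(n\ge0),$$

$$\mathrm{KL}(\mu_n\|\pi)\le Ce^{-c\lambda n}\,\mathbb E[1+|\theta_0|^{3}]+C\lambda^2\qquad(\lambda n\ge1).$$

By Pinsker's inequality, the total variation bias is also $O(\lambda)$. The number of steps sufficient for $W_1$-accuracy $\epsilon$ drops from $O(\epsilon^{-2}\log\frac1\epsilon)$ to $O(\epsilon^{-1}\log\frac1\epsilon)$.

Theorem 1 follows from a more general result. In (1), replace $H(\cdot,X_n)$ by any $\mathcal G_n$-measurable Lipschitz vector field $H_n$. Assume that $(\xi_n)$ is independent of $\sigma(\theta_0)\vee\mathcal G_\infty$, and that the conditional law of $\theta_0$ given $\mathcal G_\infty$ is $\mathcal G_0$-measurable. Set

$$V(y)=1+|y|,\qquad \eta_n=H_n-\nabla U,\qquad \Lambda_n=1+|H_n(0)|+\mathrm{Lip}(H_n),$$

$$\Gamma_{j,n}=\sup_y\frac{|\mathbb E[\eta_n(y)\mid\mathcal G_j]|}{V(y)},\qquad\gamma_r(k)=\sup_j\|\Gamma_{j,j+k}\|_r .$$

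Conditional expectations are taken continuous in $y$. The $\gamma_r(k)$ are mixingale coefficients in the spirit of McLeish [9].

**Theorem 2.** *For $1\le p<\infty$ and $\kappa\in(0,1]$ there are finite $N$ and $A$, depending only on $p$ and $\kappa$, with the following property. Suppose that $\lambda>0$ and $M\ge2$ satisfy:*

- **(A1)** *$d,\beta,1/\beta\le M$; $\nabla U$ is $M$-Lipschitz; $\nabla U(y)\cdot y\ge|y|^2/M-M$; and $\mathrm{Ent}_\pi(f^2)\le M\pi(|\nabla f|^2)$ for all $f\in H^1(\pi)$.*
- **(A2)** *$\|\Lambda_n\|_N\le M$ and $\|\theta_n\|_N\le M$ for all $n$.*
- **(A3)** *$\sum_{k=1}^m\gamma_N(k)\le Mm^{1-\kappa}$ for all $m\ge1$.*

*Then, whenever $\lambda n\ge1$,*

$$W_p(\mu_n,\pi)+\int V^p\,d|\mu_n-\pi|+\mathrm{KL}(\mu_n\|\pi)^{1/2}\le M^A\big(\lambda^\kappa+e^{-\lambda n/M^A}\big).$$

The log-Sobolev inequality in (A1) holds with some finite constant whenever $\nabla U$ is Lipschitz and dissipative. Indeed, a Gaussian mollification of $U$ is smooth and dissipative with bounded Hessian, so the Lyapunov criterion of [4] applies to it. It differs from $U$ by a bounded function, so the Holley–Stroock lemma [2] transfers the inequality to $\pi$.

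Summable coefficients correspond to $\kappa=1$. The case $\kappa<1$ allows long memory; I do not claim that its exponent is optimal. The constants are polynomial in $M$, but the degree is not optimized, and the log-Sobolev constant can itself be exponential in $d$ and $\beta$. In the strongly convex independent setting, [11, 12] give much better constants.

**Proposition 3 (optimality).** *Let $d=\beta=1$, $\theta_0=0$ and $H(y,x)=y+\sin x$. Let $(X_n)$ satisfy (M) and $\mathbb E\sin X_n=0$. Then (L) and (D) hold with $U(y)=y^2/2$, and for $0<\lambda\le1$,*

$$\liminf_nW_1(\mu_n,\pi)\ge\frac\lambda8,\qquad\liminf_n|\mu_n-\pi|(\mathbb R)\ge\frac\lambda8,\qquad\liminf_n\mathrm{KL}(\mu_n\|\pi)\ge\frac{\lambda^2}{128}.$$

*Proof.* Conditions (L) and (D) are immediate. The variable $\theta_n$ is the sum of a function of the data and an independent centred Gaussian whose variance tends to $2/(2-\lambda)\ge1+\lambda/2$. Hence
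$$\liminf_n\big(\pi(\cos)-\mu_n(\cos)\big)\ge e^{-1/2}(1-e^{-\lambda/4})\ge\lambda/8 .$$
The cosine is 1-Lipschitz and bounded by 1. Pinsker's inequality gives the last claim. ∎

### Method

We study the density of the algorithm conditionally on the data. Each datum perturbs this density by $O(\lambda)$, so the correlation between the density and the current gradient error is of order $\lambda\sum_k\gamma(k)$. Section 3 provides the regularity needed for this argument. Section 4 bounds the ratio of the conditional density to $\pi$ outside a negligible set. Section 5 proves the first-order estimate, and Sections 6 and 7 deduce the theorems.

Several ideas are borrowed. The Fokker–Planck equation with a conditional drift is used in [8, 10, 15]. Lemma 5 is a discrete version of Wang's shift integration by parts [18]. The time lag in Proposition 7 follows the perturbed test function method [7]. The final transport estimate is the $L^p$ version of an argument of Peyre [13].

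## 2. Preliminaries

In Sections 2–6 we assume (A1)–(A3). Replacing $\theta_n$ by $\sqrt\beta\,\theta_n$, and $M$ by a fixed power of $M$, we take $\beta=1$. We assume $\lambda\le1$ unless stated otherwise.

The letters $C$ and $1/c$ denote numbers in $[1,M^{A'}]$, which may change from line to line. Here $A'$ depends only on $p$, $\kappa$ and the exponents in the statement at hand. Only finitely many moment exponents are used, all determined by $p$ and $\kappa$. We take $N$ larger than all of them.

We also write $\pi$ for its density. A *random function* is a $\mathcal G_\infty\otimes\mathcal B(\mathbb R^d)$-measurable function. Operators and the integral $\pi(\cdot)$ act on its space variable. The norm $\|\cdot\|_r$ is that of $L^r(\mathbb P\otimes\pi)$, which includes $L^r(\mathbb P)$ and $L^r(\pi)$ as special cases.

### The Langevin semigroup

Let $\nabla^*F=-\operatorname{div}F+\nabla U\cdot F$, $\mathcal L=-\nabla^*\nabla$ and $P_t=e^{t\mathcal L}$. Let $S_t=P_t\nabla^*$, defined as the adjoint of $\nabla P_t$.

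Applying $\mathcal L$ to $(1+|y|^2)^{k/2}$ gives the first two of the bounds

$$P_tV^k\le C(1+e^{-ct}V^k),\qquad\pi(V^k)\le C,\qquad-\log\pi\le CV^2.\tag{2}$$

For the third, note that $-\log\pi=U-\pi(U)-\pi(\log\pi)$. A minimizer of $U$ has norm at most $M$, so $|\nabla U|\le CV$ and $U-\pi(U)\le CV^2$. The differential entropy $-\pi(\log\pi)$ is at most $C$ by the second moment bound.

We use three standard facts.

1. The log-Sobolev inequality implies that variance and relative entropy decay along $P_t$ at rate $e^{-ct}$ [2].
2. The Bismut–Elworthy–Li formula [6] gives, for $k>1$ and $t\le1/M$,
$$|\nabla P_tf|\le Ct^{-1/2}(P_t|f|^k)^{1/k}.\tag{3}$$
3. The log-Harnack inequality [17] gives $\mathrm{KL}(P_1(y,\cdot)\|P_1(y',\cdot))\le C|y-y'|^2$.

The constants in the last two facts depend on $U$ only through the Lipschitz constant of $\nabla U$. They therefore extend from smooth potentials by mollification.

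**Lemma 4.** *Let $1<k<\infty$, and let $\|f\|$ denote either $\|f\|_k$ or $\|V^kf\|_1$. Then*

$$\|P_tf-\pi(f)\|\le Ce^{-ct}\|f\|,\qquad\|S_tF\|\le Ct^{-1/2}e^{-ct}\|F\|.\tag{4}$$

*Moreover, $\|\nabla P_tf\|_k\le Ct^{-1/2}e^{-ct}\|f\|_k$.*

*Proof.* The first bound in $L^k$ follows by interpolating the $L^2$ decay with the trivial $L^1$ and $L^\infty$ bounds. Put $t'=\min(t,1/M)$, and apply (3) at time $t'$ to $P_{t-t'}f-\pi(f)$. This gives the gradient bound. Duality gives the bound for $S_t$.

For the weighted norm, let $|f|\le V^k$. Facts 1 and 3 and convexity give $\mathrm{KL}(P_t(y,\cdot)\|\pi)\le Ce^{-ct}V(y)^2$ for $t\ge1$. For a probability density $\nu$, Cauchy–Schwarz and $\int(\sqrt\nu-\sqrt\pi)^2\le\mathrm{KL}(\nu\|\pi)$ give
$$|\nu(f)-\pi(f)|^2\le2\big(\nu(f^2)+\pi(f^2)\big)\mathrm{KL}(\nu\|\pi).$$
Together with (2), this yields, for all $t\ge0$,
$$|P_tf-\pi(f)|\le C\min\{e^{-ct}V^{k+1},\,1+e^{-ct}V^k\}\le Ce^{-ct/2}V^k .$$
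The last step follows by separating $V\le e^{ct/2}$ from $V>e^{ct/2}$. Using (3) with exponent 2 as above, and then (2), gives $|\nabla P_tf|\le Ct^{-1/2}e^{-ct}V^k$. Both weighted bounds follow by duality. ∎

### Mixing and mollification

For $t\in(n\lambda,(n+1)\lambda]$, write $n(t)=n$ and $\tau(t)=t-n\lambda$.

Put $\gamma=\gamma_N$. This sequence is non-increasing by conditional Jensen, and $\gamma(0)\le C$. Hence (A3) gives $\gamma(k)\le C(2+k)^{-\kappa}$, and for $0<s\le t$,

$$\gamma(n(t)-n(s))\le C\Big(1+\frac{t-s}\lambda\Big)^{-\kappa},\qquad\int_0^te^{-c(t-s)}\gamma(n(t)-n(s))\,ds\le C\lambda^\kappa .\tag{5}$$

For the second bound, split $\lambda\sum_ke^{-c\lambda k}\gamma(k)$ into blocks of length $\lceil1/\lambda\rceil$, and use monotonicity and (A3).

Let $G_\tau$ denote convolution with $N(0,2\tau I)$. For Lipschitz $f$,

$$|G_\tau f-f|\le C\sqrt\tau\,\mathrm{Lip}f,\qquad|\nabla G_\tau f|\le C\,\mathrm{Lip}f,\qquad|\nabla^2G_\tau f|\le C\tau^{-1/2}\mathrm{Lip}f.\tag{6}$$

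Convolution commutes with conditional expectation, so for $\tau\le1$,

$$|\mathbb E[G_\tau\eta_n\mid\mathcal G_j]|\le C\,\Gamma_{j,n}V.\tag{7}$$

Finally, set $\phi_\tau=G_\tau U-U$. Taylor's formula and (6) give

$$|\phi_\tau|\le C\tau,\qquad|\nabla\phi_\tau|\le C\sqrt\tau,\qquad\mathrm{Lip}(\nabla\phi_\tau)\le C.\tag{8}$$

## 3. The conditional density

Realize the Gaussian noise through a Brownian motion $B$, and interpolate the iterates by

$$Y_t=\theta_n-\tau(t)H_n(\theta_n)+\sqrt2\,(B_t-B_{n\lambda}),\qquad n=n(t),$$

with $Y_0=\theta_0$. For $t>0$, let $\rho_t$ be the density of $Y_t$ given $\mathcal G_\infty$. Define

$$g_t=\rho_t/\pi,\qquad\sigma_t=\nabla\log\rho_t,\qquad q_t=\nabla\log g_t=\sigma_t+\nabla U,$$

$$D_t(y)=\mathbb E[H_{n(t)}(\theta_{n(t)})\mid Y_t=y,\ \mathcal G_\infty]-\nabla U(y).$$

These random functions are $\mathcal G_{n(t)}$-measurable, because they are built from $H_0,\dots,H_{n(t)}$ and the conditional law of $\theta_0$.

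For a random function $W\ge0$ we have $\mathbb E\,\pi(g_tW)=\mathbb E\,W(Y_t)$. We write

$$W=O_t(\delta)\quad\text{if}\quad\|W(Y_t)\|_r\le C\delta$$

for each fixed $r$, provided $N$ is large enough in terms of $r$. By Hölder's inequality such bounds can be multiplied. By (A2) and conditional Jensen, $V$, $D_t$ and every $\Lambda_j$ are $O_t(1)$.

On each strip $n\lambda<t\le(n+1)\lambda$, the density $\rho_t$ is a Gaussian mixture, hence positive and smooth. For $n\ge1$, the substitution $x\mapsto x-\tau H_n(x)$ shows that $\rho_t\to\rho_{n\lambda}$ pointwise and boundedly as $t\downarrow n\lambda$. Thus, for fixed data, $\rho_t$ is continuous in $t$ and uniformly bounded on compact time intervals in $(0,\infty)$. Differentiating the mixture gives, off the grid,

$$\partial_tg_t=-\nabla^*\big(g_t(q_t+D_t)\big).\tag{9}$$

Itô's formula for $P_{t-s}f(Y_s)$, with $f\in C_c^\infty$ and the data fixed, gives the mild form

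$$g_t=P_{t-u}g_u-\int_u^tS_{t-s}(g_sD_s)\,ds,\qquad0<u\le t.\tag{10}$$

**Lemma 5.** *For $t\ge1$, $\sigma_t=O_t(1)$, and hence $q_t=O_t(1)$. The bound on $\sigma_t$ does not use the moment assumption on $(\theta_n)$.*

*Proof.* Choose a grid time $u_0\ge0$ with $T=t-u_0\in[1,2]$. Let $u_0<u_1<\dots<u_m=t$ consist of the grid times in $[u_0,t)$ followed by $t$. Write $\tau_k=u_{k+1}-u_k$ and $a_k=(u_k-u_0)/T$. Let $H_{(k)}$ be the field used on the $k$th interval, and $\Lambda_{(k)}$ the corresponding $\Lambda$.

Given the data and $Y_{u_0}=x_0$, the density of $(Y_{u_1},\dots,Y_{u_m})$ is proportional to
$$\exp\Big(-\sum_{k<m}\frac{|x_{k+1}-x_k+\tau_kH_{(k)}(x_k)|^2}{4\tau_k}\Big).$$
This function is locally Lipschitz with integrable gradient. For $e\in\mathbb R^d$, integrate by parts in the direction $(a_1e,\dots,a_me)$. Since $a_0=0$ and $a_m=1$, we obtain for $f\in C_c^\infty$
$$\mathbb E[\nabla f(Y_t)\mid\mathcal G_\infty]=\mathbb E[f(Y_t)Z\mid\mathcal G_\infty],$$
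where
$$Z=\frac1{\sqrt2}\sum_{k<m}\Big(\frac IT+a_kH_{(k)}'(Y_{u_k})\Big)^{\!\top}(B_{u_{k+1}}-B_{u_k}).$$
For $k\ge1$ the Jacobian $H'_{(k)}(Y_{u_k})$ exists almost surely, because $Y_{u_k}$ has a conditional density. It follows that $\sigma_t(Y_t)=-\mathbb E[Z\mid Y_t,\mathcal G_\infty]$.

Given the data, $Z$ is an Itô integral with quadratic variation at most $d\sum_k\tau_k\Lambda_{(k)}^2$. The Burkholder–Davis–Gundy and Minkowski inequalities give $\|Z\|_r\le C$. ∎

We record a consequence that holds for every $\lambda>0$. Let $\lambda n\ge1$, and let $\bar\rho$ be the density of $\mu_n$. If $\lambda\le1$, the Hölder and Sobolev inequalities and Lemma 5 give
$$\int\bar\rho^{\,1+1/d}dy\le\|\bar\rho\|_{L^{d/(d-1)}(dy)}\le\int|\nabla\bar\rho|\,dy\le C.$$
If $\lambda>1$, then $\bar\rho\le1$. Since $\log_+^2x\le d^2x^{1/d}$, (2) yields in both cases

$$\mathrm{KL}(\mu_n\|\pi)\le C\mu_n(V^2),\qquad\mu_n\big(\log_+^2(\bar\rho/\pi)\big)\le C\mu_n(V^4).\tag{11}$$

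These bounds also do not use the moment assumption on $(\theta_n)$.

**Lemma 6.** *Put $v_t=G_{\tau(t)}\eta_{n(t)}$. For $t\ge2$,*

$$D_t=v_t+\nabla\phi_{\tau(t)}+R_t,\qquad R_t=O_t(\lambda).$$

*Proof.* Fix the data, and write $n=n(t)$ and $\tau=\tau(t)$. The conditional law $\nu_y$ of $\theta_n$ given $Y_t=y$ has density proportional to
$$\rho_{n\lambda}(x)\exp\big(-|y-x+\tau H_n(x)|^2/(4\tau)\big).$$
Let $\nu_y^0=N(y,2\tau I)$. Then $R_t(y)=\nu_y(H_n)-\nu_y^0(H_n)$, and
$$\nabla_x\log\frac{d\nu_y}{d\nu_y^0}=\sigma_{n\lambda}(x)+\tfrac12H_n(x)-\tfrac12H_n'(x)^\top\big(y-x+\tau H_n(x)\big).$$
By the Gaussian Talagrand and log-Sobolev inequalities [2], $W_2(\nu_y,\nu_y^0)$ is at most $2\tau$ times the $L^2(\nu_y)$ norm of this gradient. Therefore
$$|R_t(Y_t)|\le2\lambda\Lambda_n\,\mathbb E\big[|Q|^2\mid Y_t,\mathcal G_\infty\big]^{1/2},$$
where
$$Q=\sigma_{n\lambda}(\theta_n)+\tfrac12H_n(\theta_n)-\tfrac1{\sqrt2}H_n'(\theta_n)^\top(B_t-B_{n\lambda}).$$
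Since $n\lambda\ge1$, Lemma 5 and (A2) bound the moments of $Q$. ∎

## 4. Truncated moments of the density ratio

Under our assumptions, $\mathbb E\,\pi(g_t^2)$ may be infinite. The following estimate replaces it.

**Proposition 7.** *Let $r\ge2$. If $\lambda\le c$, then for all $t\ge1$ and $1\le K\le1/\lambda$,*

$$\mathbb E\big[(g_t(Y_t)\wedge K)^r\big]\le C(1+K^re^{-ct}).$$

*Proof.* Let $w(x)=(x\wedge K)^r$. Define $\Phi$ and $\Psi$ by
$$\Phi''(x)=w(x)/x,\qquad\Psi'=w,\qquad\Phi(0)=\Phi'(0)=\Psi(0)=0.$$
Then $xw'(x)\le rw(x)$ and $\Phi'(x)\le w(x)(1+\log_+x)$. Also $\Phi(x)=x^{r+1}/(r(r+1))$ for $x\le K$. By convexity, $\Phi(x)/x$ is increasing and at most $\Phi'(x)$. Hence

$$\frac{xw(x)}{r(r+1)}\le\Phi(x)\le2xw(x)\log x+C.\tag{12}$$

Set
$$m(t)=\mathbb E\,\pi(\Phi(g_t)),\qquad\langle W\rangle_t=\mathbb E\,\pi\big(g_tw(g_t)|W|\big),\qquad I(t)=\langle|q_t|^2\rangle_t .$$
By (12), it suffices to bound $m$.

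*Step 1: coercivity.* Let $f=(g_tw(g_t))^{1/2}$. Then $|\nabla f|\le\frac{r+1}2f|q_t|$, and
$$\mathrm{Ent}_\pi(f^2)=\pi\big(g_tw(g_t)\log g_t\big)+\mathrm{Ent}_{\rho_t}(w(g_t))\ge\pi\big(g_tw(g_t)\log g_t\big).$$
The log-Sobolev inequality, (12) and Lemma 5 give

$$m(t)\le CI(t)+C\le CK^r\qquad(t\ge1).\tag{13}$$

*Step 2: small errors.* If $W=O_s(\lambda^{\kappa/4})$, then

$$\langle W\rangle_s\le C\lambda^{\kappa/8}m(s)+C.\tag{14}$$

To see this, put $\delta=\lambda^{\kappa/8}$. By (12), the set $\{|W|\le\delta\}$ contributes at most $C\delta m(s)$. Its complement contributes at most
$$K^r\delta^{1-k}\,\mathbb E|W(Y_s)|^k\le C\lambda^{-r}\delta^{k+1}\le C,$$
if we choose $k\ge8r/\kappa$.

*Step 3: evolution.* Let $\Theta\in\{\Phi,\Psi\}$. Let $\alpha$ be a locally Lipschitz random function such that $\alpha$ and $\nabla\alpha$ grow at most quadratically. For $1\le u\le t$, equation (9) gives

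$$\pi(\alpha\Theta(g_t))-\pi(\alpha\Theta(g_u))=-\int_u^t\pi\big(\nabla[\alpha\Theta'(g_s)]\cdot(q_s+D_s)\,g_s\big)\,ds.\tag{15}$$

For compactly supported $\alpha$, this is the chain rule followed by integration by parts. Cutoffs can be removed by dominated convergence. Indeed, $x\Theta''(x)$ is bounded, $\Theta'(g_s)/V^2$ is bounded on $[u,t]\times\mathbb R^d$ for fixed data, and $V,q_s,D_s$ are $O_s(1)$.

Taking $\alpha=1$ and $\Theta=\Phi$ shows that $m$ is locally absolutely continuous, with
$$m'(t)=-I(t)-\mathbb E\,\pi(\nabla\Psi(g_t)\cdot D_t).$$

Fix $t\ge2$. Put $\ell=\sqrt\lambda$, $u=t-\ell$, $\tilde\eta=G_\ell\eta_{n(t)}$ and $\alpha=\nabla^*\tilde\eta$. Integration by parts gives $\pi(\nabla\Psi(g_s)\cdot\tilde\eta)=\pi(\alpha\Psi(g_s))$. By (15) and the $\mathcal G_{n(u)}$-measurability of $g_u$,

$$\begin{aligned}\mathbb E\,\pi(\nabla\Psi(g_t)\cdot D_t)={}&\mathbb E\,\pi\big(\nabla\Psi(g_t)\cdot(D_t-\tilde\eta)\big)+\mathbb E\,\pi\big(\nabla\Psi(g_u)\cdot\mathbb E[\tilde\eta\mid\mathcal G_{n(u)}]\big)\\&-\int_u^t\mathbb E\,\pi\big(\nabla[\alpha w(g_s)]\cdot(q_s+D_s)\,g_s\big)\,ds .\end{aligned}$$

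We bound the three terms in absolute value, using $\nabla\Psi(g_s)=g_sw(g_s)q_s$.

- The first is at most $\langle W\rangle_t$ with $W=|q_t||D_t-\tilde\eta|$. By Lemma 6, (6) and (8), $W=O_t(\lambda^{1/4})$.
- By (7), the second is at most $\langle W\rangle_u$ with $W=C|q_u|V\Gamma_{n(u),n(t)}$. By (5), $W=O_u(\lambda^{\kappa/2})$.
- The third is at most $\ell^{-1}\int_u^t\langle W_s\rangle_s\,ds$ with $W_s=\ell(|\nabla\alpha|+r|\alpha||q_s|)|q_s+D_s|$. By (6), $|\alpha|+|\nabla\alpha|\le C\ell^{-1/2}\Lambda_{n(t)}V^2$. Thus $W_s=O_s(\lambda^{1/4})$.

Applying (13) and (14), we obtain for almost every $t\ge2$
$$m'(t)\le-c_1m(t)+C+C\lambda^{\kappa/8}\sup_{t-1\le s\le t}m(s),$$
where $c_1\le1$ is a fixed constant of type $c$.

*Step 4: integration.* Let $\omega(t)=1+K^re^{-c_1t/2}$ and $\Xi=\sup_{t\ge1}m(t)/\omega(t)$. By (13), $\Xi$ is finite, and $m\le C\omega$ on $[1,2]$. Moreover,
$$\sup_{[s-1,s]}m\le2\Xi\,\omega(s),\qquad\int_2^te^{-c_1(t-s)}\omega(s)\,ds\le\frac2{c_1}\omega(t).$$
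Integrating the differential inequality therefore gives $\Xi\le C+C\lambda^{\kappa/8}\Xi$. For $\lambda\le c$ this implies $\Xi\le C$. ∎

## 5. The first-order estimate

In this section, $p\ge3$ is an integer, $\lambda\le c$, and $t\ge4$ is fixed. Put $t_0=t/2$ and $\zeta=\lambda^p+e^{-c_0t}$, with $c_0$ chosen in Lemma 8. For $k\in\{p,2p\}$, define a norm on random functions by

$$[\![f]\!]_k=\inf_{f=f_1+f_2}\big(\|f_1\|_k+\zeta^{-1}\|V^kf_2\|_1\big).$$

By duality for sums of Banach spaces, this is the supremum of $\mathbb E\,\pi(|f|h)$ over all $h$ with $\|h\|_{k/(k-1)}\le1$ and $0\le h\le V^k/\zeta$. In particular, the norm is monotone in $|f|$ and satisfies Minkowski's integral inequality.

Applying the relevant bound to $f_1$ and $f_2$ separately shows that (4) holds for $[\![\cdot]\!]_k$, and that

$$[\![\mathbb Ef]\!]_k\le[\![f]\!]_k,\qquad[\![Vf]\!]_p\le C[\![f]\!]_{2p}.\tag{16}$$

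**Lemma 8.** *For a suitable constant $c_0$, every $s\ge t_0$, every random function $W$ and $k\in\{p,2p\}$,*

$$[\![g_sW]\!]_k\le C\|W(Y_s)\|_{2k}.$$

*Proof.* Apply Proposition 7 with $r=2k$ and $K=\min(1/\lambda,e^{cs/r})$. This gives $\mathbb E(g_s(Y_s)\wedge K)^{2k}\le C$. By Cauchy–Schwarz,
$$\|g_sW\mathbf 1_{g_s\le K}\|_k^k\le\mathbb E\big[(g_s(Y_s)\wedge K)^{k-1}|W(Y_s)|^k\big]\le C\|W(Y_s)\|_{2k}^k .$$
By the Hölder and Markov inequalities,
$$\|V^kg_sW\mathbf 1_{g_s>K}\|_1\le\|V(Y_s)^k\|_4\,\|W(Y_s)\|_4\,\mathbb P(g_s(Y_s)>K)^{1/2}\le CK^{-k}\|W(Y_s)\|_{2k}.$$
Finally, $K^{-k}\le\lambda^k+e^{-cs/2}\le\zeta$ if $c_0\le c/4$. ∎

The next lemma controls the correlation between the algorithm and the data.

**Lemma 9.** *For $s\ge t_0$,* $\ [\![\mathbb E[g_sv_s]]\!]_p\le C(\lambda^\kappa+e^{-(s-t_0)})$.

*Proof.* For $u\ge t_0$, set
$$\hat v_u=v_u+\nabla\phi_{\tau(u)},\qquad J_u=-\sigma_u\cdot\hat v_u-\operatorname{div}\hat v_u .$$
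By Lemma 5, (6) and (8), $J_u=O_u(1)$ and $\rho_u\hat v_u\in W^{1,1}(\mathbb R^d)$ almost surely. Hence $\nabla^*(g_u\hat v_u)=g_uJ_u$ and $\pi(g_uJ_u)=0$. Equation (10) and Lemma 6 give

$$g_s=P_{s-t_0}g_{t_0}-\int_{t_0}^s\big\{P_{s-u}(g_uJ_u)+S_{s-u}(g_uR_u)\big\}\,du.\tag{17}$$

The first term is $\mathcal G_{n(t_0)}$-measurable, and the integrand is $\mathcal G_{n(u)}$-measurable.

If a random function $f$ is $\mathcal G_j$-measurable with $j\le n(s)$, then (7) and (16) give
$$[\![\mathbb E[fv_s]]\!]_p=[\![\,\mathbb E[f\,\mathbb E[v_s\mid\mathcal G_j]]\,]\!]_p\le C[\![\Gamma_{j,n(s)}f]\!]_{2p}.$$
The factor $\Gamma_{j,n(s)}$ does not depend on the space variable, so it commutes with $P$ and $S$. Apply this bound to each term of (17), and then use (4), Lemma 8 and Hölder's inequality. We obtain

$$[\![\mathbb E[g_sv_s]]\!]_p\le C\gamma(n(s)-n(t_0))+C\int_{t_0}^se^{-c(s-u)}\Big(1+\frac\lambda{\sqrt{s-u}}\Big)\gamma(n(s)-n(u))\,du .$$

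The same estimates with $\Lambda_{n(s)}$ in place of $\Gamma_{j,n(s)}$ give absolute integrability, which justifies the conditioning and the use of Fubini's theorem. The claim now follows from (5) and $\gamma\le C$. ∎

The discretization term $\nabla\phi_\tau$ is only $O(\sqrt\lambda)$ pointwise. Its total effect is smaller, because it is the gradient of a function of size $O(\lambda)$ that is periodic in time.

**Lemma 10.** *For $s\ge t_0$,* $\ \big\|\int_{t_0}^sS_{s-u}\nabla\phi_{\tau(u)}\,du\big\|_p\le C\lambda$.

*Proof.* Let $\mathcal A_x=-\mathcal LP_x=S_{x/2}\nabla P_{x/2}$. By Lemma 4, $\|\mathcal A_x\|_{p\to p}\le C/x$. Since $\partial_x\mathcal A_x=-\mathcal A_{x/2}^2$, we also have $\|\partial_x\mathcal A_x\|_{p\to p}\le C/x^2$.

Put $\psi_x=\phi_{\tau(s-x)}$. This is $\lambda$-periodic in $x$, with mean $\bar\phi=\lambda^{-1}\int_0^\lambda\phi_\tau\,d\tau$. The integral in the lemma is $\int_0^{s-t_0}S_x\nabla\psi_x\,dx$, and $S_x\nabla\psi_x=\mathcal A_x\psi_x$.

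By (4) and (8), any interval of length at most $\lambda$ contributes at most $C\sqrt\lambda\int_0^\lambda x^{-1/2}dx\le C\lambda$. Removing the first period and the last incomplete period leaves either nothing or, for some integer $m\ge2$,
$$\int_\lambda^{m\lambda}\mathcal A_x\psi_x\,dx=(P_\lambda-P_{m\lambda})\bar\phi+\sum_{j=1}^{m-1}\int_{j\lambda}^{(j+1)\lambda}(\mathcal A_x-\mathcal A_{j\lambda})(\psi_x-\bar\phi)\,dx .$$
The first term has norm at most $C\lambda$. The $j$th summand has norm at most $C\lambda^3/(j\lambda)^2=C\lambda/j^2$, which is summable. ∎

**Proposition 11.** *Let $\bar g_s=\mathbb Eg_s$ and $\varepsilon=\lambda^\kappa+e^{-ct}$. There is a Borel set $E\subset\mathbb R^d$ such that $f_1=(\bar g_t-1)\mathbf 1_E$ and $f_2=(\bar g_t-1)\mathbf 1_{E^c}$ satisfy*

$$\|f_1\|_p\le C\varepsilon,\qquad\|V^pf_2\|_1\le C\varepsilon^{p+1}.$$

*Proof.* Taking expectations in (10) gives
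$$\begin{aligned}\bar g_s-1={}&P_{s-t_0}(\bar g_{t_0}-1)-\int_{t_0}^sS_{s-u}\nabla\phi_{\tau(u)}\,du\\&-\int_{t_0}^sS_{s-u}\Big(\mathbb E[g_uv_u]+\mathbb E[g_uR_u]+(\bar g_u-1)\nabla\phi_{\tau(u)}\Big)du .\end{aligned}$$
Let $e(s)=[\![\bar g_s-1]\!]_p$. Lemmas 6 and 8 give $e(s)\le C$ and $[\![\mathbb E[g_uR_u]]\!]_p\le C\lambda$. By (4), (8) and Lemmas 9 and 10,
$$e(s)\le C(\lambda^\kappa+e^{-c(s-t_0)})+C\sqrt\lambda\int_{t_0}^s\frac{e^{-c(s-u)}}{\sqrt{s-u}}\,e(u)\,du .$$
Inserting $e(u)\le C$ gives $e(s)\le C(\lambda^\kappa+\sqrt\lambda+e^{-c(s-t_0)})$. Inserting this improved bound gives $e(t)\le C\varepsilon$.

Decrease $c$ so that $c\le c_0/p$; then $\zeta\le\varepsilon^p$. By the definition of the norm, $\bar g_t-1=h_1+h_2$ with $\|h_1\|_p\le C\varepsilon$ and $\|V^ph_2\|_1\le C\varepsilon^{p+1}$. Taking expectations, we may assume that $h_1$ and $h_2$ are deterministic. With $E=\{|h_2|\le|h_1|\}$ we have $|f_i|\le2|h_i|$ for $i=1,2$. ∎

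## 6. Proof of Theorem 2

By (A2), (2) and (11), the left side of the asserted inequality is at most $C$. This settles the cases $\lambda>c$ and $1\le\lambda n<4$.

Otherwise, apply Proposition 11 with $t=\lambda n$, and write $\bar g=\bar g_t=d\mu_n/d\pi$. By the same trivial bound, we may assume that $\varepsilon\le1$ and $\|f_2\|_1\le1/2$. The integer $p\ge3$ is arbitrary, so it suffices to treat $W_p$ and the weight $V^{p/2}$.

**Weighted total variation.** We have
$$\pi(V^{p/2}|\bar g-1|)\le\|V^{p/2}\|_2\|f_1\|_2+\|V^pf_2\|_1\le C\varepsilon .$$

**Relative entropy.** For $x\ge0$,
$$x\log x-x+1\le\min\{(x-1)^2,\ |x-1|(1+\log_+x)\}.$$
Use the first bound on $E$ and the second on $E^c$. Since $|f_2|\le\bar g$ on $\{\bar g\ge1\}$, Cauchy–Schwarz and (11) give
$$\mathrm{KL}(\mu_n\|\pi)\le\|f_1\|_2^2+\|f_2\|_1+\|f_2\|_1^{1/2}\,\mu_n(\log_+^2\bar g)^{1/2}\le C\varepsilon^2 ,$$
because $p+1\ge4$.

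**Wasserstein distance.** The function $1+f_1$ is non-negative. Put $z=\pi(1+f_1)=1-\pi(f_2)\ge1/2$, and let $\nu=z^{-1}(1+f_1)\pi$. Then
$$\nu\le2(\mu_n+\pi),\qquad\mu_n-\nu=f_2\pi+(z-1)\nu .$$
The maximal coupling bound [16, Theorem 6.15] gives
$$W_p(\mu_n,\nu)^p\le2^{p-1}\int|y|^p\,d|\mu_n-\nu|\le C\varepsilon^{p+1}.$$

Next let $h=d\nu/d\pi-1=(f_1+1-z)/z$. Then $\pi(h)=0$ and $\|h\|_p\le C\varepsilon$. By Lemma 4, the field $F=\int_0^\infty\nabla P_uh\,du$ satisfies $\|F\|_p\le C\varepsilon$, and $\nabla^*F=h$ weakly.

The curve $\nu_s=(1+(1-s)h)\pi$, $0\le s\le1$, joins $\nu$ to $\pi$. It solves the continuity equation with velocity $-F/(1+(1-s)h)$. The distance $W_p(\nu,\pi)$ is at most the time integral of the $L^p(\nu_s)$ norm of this velocity [1, Theorem 8.3.1]. Since $1+(1-s)h\ge s$,
$$W_p(\nu,\pi)\le\|F\|_p\int_0^1s^{1/p-1}ds\le C\varepsilon .$$
The triangle inequality completes the proof. ∎

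## 7. Proof of Theorem 1

In this section, constants may depend on $p$ and the model, but not on $\lambda$, $n$ or $\theta_0$. Take $\kappa=1$ and $H_n=H(\cdot,X_n)$. Enlarge the exponent $N$ of Theorem 2 so that it is even and at least $p$.

**Regularity and mixing.** The field $\nabla U=\mathbb EH(\cdot,X_1)$ is Lipschitz and dissipative, so (A1) holds. Also $\Lambda_n\le C(1+|X_n|)$, which gives the first half of (A2).

For $k\ge1$, let $X^+=\mathbb E[X_{j+k}\mid\mathcal G_j^+]$. This variable is independent of $\mathcal G_j$, so $\mathbb E[H(y,X^+)\mid\mathcal G_j]=\mathbb EH(y,X^+)$. By (L),
$$\Gamma_{j,j+k}\le K_2\,\mathbb E\big[|X_{j+k}-X^+|\,\big|\,\mathcal G_j\big]+K_2\,\mathbb E|X_{j+k}-X^+| .$$
Thus (M) implies (A3) with $\kappa=1$.

**Moments.** Let $\lambda\le\lambda_{\max}$ and $z=y-\lambda H(y,x)$. By (L) and (D),
$$|z|^2\le(1-2a\lambda+2K_1^2\lambda^2)|y|^2+2b\lambda+2\lambda^2|H(0,x)|^2\le(1-a\lambda)|y|^2+a\lambda\,C(1+|x|^2).$$
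Since $a\lambda\le1$, convexity gives $|z|^N\le(1-a\lambda)|y|^N+C\lambda(1+|x|^N)$. Taylor's formula and Young's inequality give
$$\mathbb E\big|z+\sqrt{2\lambda/\beta}\,\xi_1\big|^N\le|z|^N+C\lambda(1+|z|^{N-2})\le(1+a\lambda/2)|z|^N+C\lambda .$$
Hence $\mathbb E|\theta_{n+1}|^N\le(1-a\lambda/2)\mathbb E|\theta_n|^N+C\lambda$. For a deterministic start $\theta_0=y$, it follows that

$$\mathbb E|\theta_n|^N\le e^{-a\lambda n/2}|y|^N+C.\tag{18}$$

**Conclusion.** Let $\mu_n^y$ be the law of $\theta_n$ when $\theta_0=y$, and set
$$n_y=\Big\lceil\frac{2N\log V(y)}{a\lambda}\Big\rceil .$$
By (18), $\|\theta_n\|_N\le C$ for $n\ge n_y$. The conditional law of $\theta_{n_y}$ given $\mathcal G_\infty$ is $\mathcal G_{n_y}$-measurable. Theorem 2 therefore applies to the system shifted by $n_y$ steps, with $M$ independent of $y$ and $\lambda$. For $\lambda(n-n_y)\ge1$ it gives
$$W_p(\mu_n^y,\pi)^p\le C\lambda^p+Ce^{-c\lambda(n-n_y)},\qquad\mathrm{KL}(\mu_n^y\|\pi)\le C\lambda^2+Ce^{-c\lambda(n-n_y)}.$$

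For the remaining $n$, we have $e^{-c\lambda(n-n_y)}\ge e^{-c}$. For these $n$, (18) gives $W_p(\mu_n^y,\pi)^p\le CV(y)^p$. If also $\lambda n\ge1$, then (11) and (18) give $\mathrm{KL}(\mu_n^y\|\pi)\le CV(y)^2$.

Decrease $c$ so that $c\le a/(2N)$; then $e^{c\lambda n_y}\le CV(y)$. Combining the two ranges of $n$ yields
$$W_p(\mu_n^y,\pi)^p\le C\lambda^p+CV(y)^{p+1}e^{-c\lambda n}\qquad(n\ge0),$$
$$\mathrm{KL}(\mu_n^y\|\pi)\le C\lambda^2+CV(y)^3e^{-c\lambda n}\qquad(\lambda n\ge1).$$
Since $\theta_0$ is independent of the data and the noise, $\mu_n=\int\mu_n^y\,\mu_0(dy)$. Both $W_p(\cdot,\pi)^p$ and $\mathrm{KL}(\cdot\|\pi)$ are convex, so integrating over $y$ proves Theorem 1. ∎
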